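\documentclass[11pt]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\vr}{\varrho}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\hh}{\mathbf h}
\newcommand{\ff}{\mathbf f}
\newcommand{\vU}{\mathbf U}
\newcommand{\vR}{\mathbf R}
\newcommand{\ve}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dr}{\,{\rm d}r}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
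\DeclareMathOperator{\dist}{dist}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{remark}[defi]{Remark}

\begin{document}

\title{Homogenization of planar Navier--Stokes flows in perforated domains at vanishing particle Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-dimensional incompressible Navier--Stokes equations with vanishing viscosity in a domain perforated by holes of size $a$ at mutual distance $\e\gg a$. In three dimensions, the effective equations are known whenever the Reynolds number of a single hole tends to zero [H\"ofer, Nonlinearity 36 (2023)]. The planar case was left open there. We solve it, and obtain the Euler equations, the Euler--Brinkman equations, or Darcy's law, with convergence rates. In contrast to three dimensions, the friction coefficient is in general not the one found by homogenizing the Stokes equations: the factor $\log(\e/a)$ must be replaced by $\log(\min\{\e,\ell\}/a)$, where $\ell$ is the Oseen length. The proof inserts a solenoidal corrector into the relative energy inequality. It is closed by a Poincar\'e inequality that fails for general solenoidal fields, but holds on time average for every solution.
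\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the motion of a slightly viscous incompressible fluid through a planar array of small obstacles. In a perforated domain $\Om_\e$ we study the Navier--Stokes equations (NSE)
\begin{equation}\label{NSE}
\begin{cases}
\vr\big(\partial_t\uu_\e+\dive(\uu_\e\otimes\uu_\e)\big)-\mu\Delta\uu_\e+\nabla p_\e=\ff & \text{in }(0,T)\times\Om_\e,\\
\dive\uu_\e=0 & \text{in }(0,T)\times\Om_\e,\\
\uu_\e=0 & \text{on }(0,T)\times\partial\Om_\e,\\
\uu_\e(0,\cdot)=\uu_{\e0} & \text{in }\Om_\e,
\end{cases}
\end{equation}
as well as their stationary version. The unknowns are the velocity $\uu_\e$ and the pressure $p_\e$. The force $\ff\in L^2((0,T)\times\Om;\R^2)$ is fixed, while the viscosity $\mu>0$ and the inertia coefficient $\vr\in(0,1]$ depend on $\e$. The choice $\vr=1$, $\mu\to0$ is the usual inviscid limit. Small values of $\vr$ appear when a slow flow is rescaled to unit speed.

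\medskip

We now describe the geometry. The set $\Om$ is either the torus $\T^2=\R^2/\Z^2$, in which case $1/\e$ is an integer, or a smooth bounded domain in $\R^2$. Let $(Q_k)_{k\in K_\e}$ be those squares $\e(k+(0,1)^2)$, $k\in\Z^2$, that lie in $\Om$. Each of them contains a point $x_k$ and a hole $\mathcal T_{\e,k}$, the closure of a smooth simply connected domain, such that
\begin{equation}\label{holes}
B(x_k,c_*a)\subset\mathcal T_{\e,k}\subset B(x_k,a)\subset B(x_k,\e/4)\subset Q_k .
\end{equation}
Here $c_*\in(0,1)$ is fixed and $a=a(\e)$ is the size of the holes. The fluid occupies
\[
\Om_\e=\Om\setminus\bigcup_{k\in K_\e}\mathcal T_{\e,k}.
\]
Periodic arrays of identical holes are the main example, but only \eqref{holes} will be used.

\subsection{Previous results}

For the Stokes equations, Darcy's law was derived by Tartar \cite{Tar80} when $a\sim\e$, and the case $a\ll\e$ was classified by Allaire \cite{All1,All2}. In the plane, Allaire's results say that the holes act on the fluid through the friction force $-\kappa_\e^{\rm St}\uu$, where
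\begin{equation}\label{kappaSt}
\kappa_\e^{\rm St}=\frac{4\pi\mu}{\e^2\log(\e/a)} .
\end{equation}
The evolutionary Navier--Stokes equations were treated by Mikeli\'c \cite{Mik91} for $a\sim\e$. For small holes and fixed viscosity in three dimensions we refer to Feireisl, Namlyeyeva, and Ne\v casov\'a \cite{FNN16} and to Lu and Yang \cite{LY23}.

The combination with the inviscid limit is more recent. Iftimie, Lopes Filho, and Nussenzveig Lopes \cite{ILN09} proved convergence to the Euler equations around one shrinking obstacle whose Reynolds number is small. Lacave and Mazzucato \cite{LM16} extended this to planar arrays, in a part of the regime where the total friction vanishes. In three dimensions, H\"ofer \cite{Hof23} covered all power-law scalings with $a\ll\e$ and vanishing particle Reynolds number. He found the Euler equations, the Euler--Brinkman equations, and Darcy's law, and the friction is always the one of the Stokes problem. H\"ofer and H\"ubner-Rosenau have since treated random holes \cite{HH26a} and measure-valued limits \cite{HH26b}, again in three dimensions. H\"ofer, Lu, and Oschmann \cite{HLO24} developed the method for non-Newtonian fluids and bounded domains, and their paper is our starting point.

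The planar problem is posed in \cite[Section~1.5]{Hof23}, together with an explanation of the obstruction. To control the convective term, the corrector around a hole has to be cut off on a scale where the Reynolds number is still bounded. In three dimensions this hardly changes the resistance of the hole. In two dimensions the resistance depends on the cut-off radius. For this reason, the proof in \cite{Hof23} was only expected to carry over when the Reynolds number of a whole cell stays bounded. We are not aware of a derivation of a nontrivial friction law for dilute planar arrays beyond that range.

For a single cylinder in a steady stream of speed $S$, Lamb \cite{Lam11} computed the drag $4\pi\mu S/\log(1/{\rm Re})$ to leading order as ${\rm Re}\to0$. Such flows were constructed by Finn and Smith \cite{FS67}. Inertial effects in arrays of cylinders were studied formally and numerically by Koch and Ladd \cite{KL97}. Finally, circular means of steady plane flows have been investigated since the work of Gilbarg and Weinberger \cite{GW78}. Guillod, Korobkov, and Ren \cite{GKR23} showed that, beyond the Oseen length, the difference of two such means is controlled by the Dirichlet integral with no logarithmic loss. This is the closest relative of our Section~\ref{sec:P}. Their theorem concerns stationary solutions only, and our proof is different.

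\subsection{Scaling of the system and summary of the main results}

We set
\begin{equation}\label{param}
\ell=\frac\mu\vr,\qquad d=\min\{\e,\ell\},\qquad \La=\log\frac da,\qquad \kappa_\e=\frac{4\pi\mu}{\e^2\La}.
\end{equation}
For velocities of order one, $\ell$ is the Oseen length, $a/\ell$ is the particle Reynolds number, and $\e/\ell$ is the Reynolds number of a cell. Throughout the paper we assume that
\begin{equation}\label{standing}
\mu\to0\quad\text{and}\quad\La\to\infty\qquad\text{as }\e\to0 .
\end{equation}
The second condition says exactly that the volume fraction and the particle Reynolds number both tend to zero. We prove that the effective friction coefficient is $\kappa_\e$:
\begin{itemize}
\item If $\Om=\T^2$, $\vr=1$, and $\kappa_\e\to\kappa\in[0,\infty)$, then $\uu_\e$ converges in $L^\infty(0,T;L^2)$ to the regular solution of
\begin{equation}\label{EB}
\partial_t\uu+(\uu\cdot\nabla)\uu+\kappa\uu+\nabla p=\ff,\qquad\dive\uu=0,
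\end{equation}
provided the initial data converge (Theorem~\ref{thm:EB}). These are the Euler equations for $\kappa=0$ and the Euler--Brinkman equations for $\kappa>0$.
\item If $\vr\to0$, $\kappa_\e\to\kappa\in(0,\infty)$, and $a\le\e^\alpha$ for some $\alpha>1$, then $\uu_\e$ converges strongly in $L^2$ to the solution of Darcy's law
\begin{equation}\label{Darcy}
\kappa\uu+\nabla p=\ff,\qquad\dive\uu=0\quad\text{in }\Om,\qquad\uu\cdot\mathbf n=0\quad\text{on }\partial\Om .
\end{equation}
This holds on the torus and in bounded domains, for evolutionary flows with vanishing initial energy and for stationary flows (Theorems~\ref{thm:D} and~\ref{thm:S}).
\end{itemize}
All of these statements come with rates. We put no restriction on the cell Reynolds number, on the size of the data, or on the speed at which the particle Reynolds number vanishes.

The second case contains the supercritical regime of \cite{Hof23}. Indeed, consider a flow of density $1$ and viscosity $\nu$ that is slowed down by the holes to a speed $S\ll1$. Writing its velocity as $S\,\uu_\e(St,x)$ leads to \eqref{NSE} with $\vr=S^2$ and $\mu=\nu S$, and $S$ is determined by requiring that $\kappa_\e$ be of order one.

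\medskip

To compare $\kappa_\e$ with \eqref{kappaSt}, take
\begin{equation}\label{example}
a=\e^\alpha,\qquad\vr=\e^\lambda,\qquad\mu=\e^2|\log\e|,\qquad\lambda\ge0,\quad\alpha>\max\{1,2-\lambda\}.
\end{equation}
The limit is \eqref{EB} for $\lambda=0$ and \eqref{Darcy} for $\lambda>0$, and
\[
\kappa=\frac{4\pi}{\alpha-\max\{1,2-\lambda\}},\qquad\text{whereas}\qquad\kappa_\e^{\rm St}=\frac{4\pi}{\alpha-1}.
\]
The two values differ for all $0\le\lambda<1$. So the literal planar analogue of \cite{Hof23} is false: inertia changes the friction at leading order, although the particle Reynolds number vanishes and the friction law is linear. Each hole exerts Lamb's drag.

We do not treat particle Reynolds numbers of order one, nor the limit \eqref{EB} in a bounded domain, which contains the classical boundary layer problem. We also make no statement on the pressure or on the optimality of the rates.

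\subsection{Elements of the proof and plan of the paper}

From \cite{HLO24}, which builds on \cite{Hof23}, we take the following strategy. The limit velocity $\vU$ is modified near the holes to a solenoidal field $\ww$ vanishing on $\partial\Om_\e$, and $\ww$ is inserted into the relative energy inequality, so that the pressure never appears. At $\partial\Om$, the modification in \cite{HLO24} is done on a vector potential, as in \cite{Kat84,BAO24}. We use this device at the holes too, as in \cite{ILN09}, with a logarithmic cut-off between the radii $a$ and $d/4$.

The usual next step is to estimate the defect of $\ww$ in the Stokes equations in $W^{-1,2}$. This leaves an error of size $\log(\e/d)/\La$, which does not vanish in example \eqref{example} when $\lambda<1$. We use instead the polarization identity, with $\|\cdot\|$ the norm of $L^2(\Om)$,
\begin{equation}\label{polar}
\begin{aligned}
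&2\mu\int_\Om\nabla\uu_\e:\nabla(\uu_\e-\ww)\dx-2\kappa_\e\int_\Om\vU\cdot(\uu_\e-\vU)\dx\\
&\quad=\mu\|\nabla(\uu_\e-\ww)\|^2+\kappa_\e\|\uu_\e-\vU\|^2+\big(\mu\|\nabla\uu_\e\|^2-\kappa_\e\|\uu_\e\|^2\big)-\big(\mu\|\nabla\ww\|^2-\kappa_\e\|\vU\|^2\big).
\end{aligned}
\end{equation}
The last bracket is small by construction. It remains to show that the other bracket is almost nonnegative, which is a Poincar\'e inequality with the constant $\e^2\La/(4\pi)$. For general solenoidal fields, the best constant is asymptotically $\e^2\log(\e/a)/(4\pi)$. The improvement therefore has to come from the equations.

The mechanism is as follows. If the mean speed on circles around a hole kept growing between the radii $\ell$ and $\e$, there would be vorticity beside the hole on all these scales. But on these scales vorticity is swept downstream. We measure this with a multiplier of the type introduced by Morawetz \cite{Mor68}, and used for kinetic transport by Lions and Perthame \cite{LP92}. The multiplier has to be aligned with the local direction of the flow. This direction depends on the scale, is rough in time, and is undefined at stagnation points. We replace it by the solution of a relaxation equation, chosen so that all errors are controlled by the energy.

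Section~\ref{sec:tools} collects the tools. Section~\ref{sec:P} contains the Poincar\'e inequality and the uniform bounds. Sections~\ref{sec:evol} and~\ref{sec:stat} give the homogenization results for the evolutionary and the stationary equations. The corrector is constructed in the appendix.

\section{Toolbox}\label{sec:tools}

\subsection{Notations and weak solutions}

Functions on $\Om_\e$ are extended by zero to $\Om$. We write $\nabla^\perp=(-\partial_2,\partial_1)$, $\curl\vv=\partial_1v_2-\partial_2v_1$, and $\Om^\varpi=\{x\in\Om:\dist(x,\partial\Om)<\varpi\}$. On the torus, all terms and conditions that refer to $\partial\Om$ are to be omitted. The space $L^2_{\rm div}$ consists of the solenoidal $L^2$ fields with zero normal trace, and $W^{1,2}_{0,\rm div}$ of the solenoidal fields in $W^{1,2}_0$. The orthogonal projection onto $L^2_{\rm div}(\Om)$ is denoted by $\PP$. By the Schauder estimates for the Neumann problem, $\PP$ is bounded on $C^{0,\delta}(\overline\Om)$ and on $C^{1,\delta}(\overline\Om)$ for $0<\delta<1$.

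We write $X\lesssim Y$ for $X\le CY$. Unless stated otherwise, $C$ depends only on $\Om$, $c_*$, and the numbers $\alpha,\kappa_0$ of Theorem~\ref{thm:P}. In particular it is independent of $T$. We always take $\e$ small and $\La$ large in terms of the same quantities. We fix a smooth nondecreasing function $\eta$ that equals $0$ near $(-\infty,\frac12]$ and $1$ near $[1,\infty)$. Then $\xi(s)=1-\eta(s/2)$ equals $1$ for $s\le1$ and $0$ for $s\ge2$.

\begin{defi}\label{def:weak}
Let $\uu_{\e0}\in L^2_{\rm div}(\Om_\e)$. A weak solution of \eqref{NSE} is a function
\[
\uu_\e\in C([0,T];L^2_{\rm div}(\Om_\e))\cap L^2(0,T;W^{1,2}_{0,\rm div}(\Om_\e))
\]
with $\uu_\e(0)=\uu_{\e0}$ such that, for every $\varphi\in W^{1,2}_{0,\rm div}(\Om_\e)$,
\begin{equation}\label{weak}
\vr\frac{\rm d}{{\rm d}t}\int_\Om\uu_\e\cdot\varphi\dx=\int_\Om\vr\,\uu_\e\otimes\uu_\e:\nabla\varphi-\mu\nabla\uu_\e:\nabla\varphi+\ff\cdot\varphi\dx
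\end{equation}
in the sense of distributions on $(0,T)$.
\end{defi}

We use the following classical facts in two dimensions, see \cite[Chapter~III, \S3]{Tem79}. The weak solution exists and is unique. Its time derivative lies in the dual of $L^2(0,T;W^{1,2}_{0,\rm div}(\Om_\e))$, and the equation may be tested with any element of that space. In particular,
\begin{equation}\label{energy}
\frac\vr2\|\uu_\e(\tau)\|^2+\mu\int_0^\tau\|\nabla\uu_\e\|^2\dt=\frac\vr2\|\uu_{\e0}\|^2+\int_0^\tau\!\!\int_\Om\ff\cdot\uu_\e\dx\dt .
\end{equation}
Moreover, $\uu_\e\in L^2(t_0,T;W^{2,2}(\Om_\e))$ and $\partial_t\uu_\e\in L^2((t_0,T)\times\Om_\e)$ for every $t_0>0$. Hence the vorticity $\omega=\curl\uu_\e$ belongs to $L^2(t_0,T;W^{1,2}(\Om_\e))$ and solves
\begin{equation}\label{vort}
\partial_t\omega+\uu_\e\cdot\nabla\omega-\ell\Delta\omega=\vr^{-1}\curl\ff\qquad\text{in }L^2(t_0,T;W^{-1,2}(\Om_\e)).
\end{equation}

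\subsection{Circular means and useful lemmas}

For $\vv\in W^{1,2}_{0,\rm div}(\Om_\e)$ and small $\varpi>0$, integration by parts and the standard Poincar\'e inequalities give
\begin{equation}\label{standard}
\begin{gathered}
\|\nabla\vv\|=\|\curl\vv\|,\qquad
\|\vv\|_{L^2(B(x_k,2a))}\lesssim a\|\nabla\vv\|_{L^2(B(x_k,2a))},\\
\|\vv\|_{L^2(\Om^\varpi)}\lesssim\varpi\|\nabla\vv\|_{L^2(\Om^\varpi)} .
\end{gathered}
\end{equation}
Around a given $x_k$ we use polar coordinates $(r,\theta)$ with unit vectors $\ve_r,\ve_\theta$. The mean of $\vv$ over the circle of radius $r$ is denoted by $\bar\vv(r)$. The first identity below is classical, compare \cite{GW78}.

\begin{lemma}\label{lem:means}
Let $\vv\in W^{1,2}_{0,\rm div}(\Om_\e)$ and $B=B(x_k,d/4)$. Then
\begin{align}
\bar\vv'(r)&=\frac1{2\pi}\int_0^{2\pi}(\curl\vv)\,\ve_\theta\,{\rm d}\theta&&\text{for a.a. }r<\e/4,\label{mean1}\\
|\bar\vv(r)|^2&\le\frac{\La+C}{4\pi}\|\curl\vv\|_{L^2(B)}^2&&\text{for }r\le d/4,\label{mean2}\\
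\|\vv\|_{L^4(B)}^2&\lesssim d\La\|\nabla\vv\|_{L^2(B)}^2 .\label{mean3}
\end{align}
\end{lemma}

\begin{proof}
Let $v=v_1+iv_2$. As $\dive\vv=0$, we have $(\partial_1-i\partial_2)v=i\curl\vv$, that is, $\partial_rv-\frac ir\partial_\theta v=ie^{i\theta}\curl\vv$. Averaging over $\theta$ gives \eqref{mean1}. Since $\bar\vv=0$ on $(0,c_*a]$, we get for a unit vector $\ve$ and $r>c_*a$
\[
\ve\cdot\bar\vv(r)=\int_{c_*a<|x-x_k|<r}\frac{\ve\cdot\ve_\theta}{2\pi|x-x_k|}\curl\vv\dx .
\]
The squared $L^2$ norm of the kernel is $\frac1{4\pi}\log\frac r{c_*a}$, so \eqref{mean2} follows from the Cauchy--Schwarz inequality. Finally, the scaled Sobolev--Poincar\'e inequality reads $\|\vv-\bar\vv(d/4)\|_{L^4(B)}^2\lesssim d\|\nabla\vv\|^2_{L^2(B)}$. With \eqref{mean2} this yields \eqref{mean3}.
\end{proof}

The next lemma provides a substitute for the direction $V/|V|$ of a time-dependent vector.

\begin{lemma}\label{lem:ODE}
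Let $r>0$, and let $V:[0,T]\to\R^2$ be absolutely continuous with $r|V'|\le P|V|+S$ for nonnegative $P\in L^2(0,T)$ and $S\in L^1(0,T)$. Let $n$ solve
\begin{equation}\label{ODE}
r\,n'=V-|V|n,
\end{equation}
where $n(0)$ is a unit vector with $V(0)=|V(0)|n(0)$. Then $|n|\le1$, and $D=\big|V-|V|n\big|$ satisfies
\[
\int_0^\tau D^2\dt\le\int_0^\tau(4P^2+8S)\dt\qquad\text{for all }\tau\in[0,T].
\]
\end{lemma}

\begin{proof}
The bound $|n|\le1$ follows from $\frac r2(|n|^2)'\le|V||n|(1-|n|)$. The function
\[
H=\tfrac12|V|(1+|n|^2)-V\cdot n
\]
is nonnegative and absolutely continuous, and $H(0)=0$. Almost everywhere on $\{V=0\}$ we have $H'=0$ and $D=0$. Elsewhere we put $\hat V=V/|V|$ and compute
\[
rH'=-D^2+rV'\cdot\big(\tfrac12(1+|n|^2)\hat V-n\big).
\]
Since $\frac12(1-|n|^2)\le1-|n|\le|\hat V-n|$, the last bracket has length at most $2|\hat V-n|$. Moreover $|\hat V-n|=D/|V|\le2$. Thus
\[
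rH'\le-D^2+2PD+4S\le-\tfrac12D^2+2P^2+4S,
\]
and we integrate in time.
\end{proof}

\subsection{Local problem}

We call a field $\vU$ \emph{admissible} if it is Lipschitz on $[0,T]\times\overline\Om$, solenoidal, and zero on $\partial\Om$. For such a field we fix a number $A\ge\|\vU\|_{L^\infty}+\|\partial_t\vU\|_{L^\infty}$ and set $\Gamma=1+\|\nabla\vU\|_{L^\infty}$. Constants that also depend on $A$ are written $C_A$. They never depend on $\Gamma$. The following statement is proved in the appendix.

\begin{proposition}\label{prop:corr}
Let $\vU$ be admissible. There is a Lipschitz solenoidal field $\ww$ on $[0,T]\times\overline\Om$ that vanishes on the holes and on $\partial\Om$, satisfies $|\ww|\le C_A$, and has the following properties for a.a. $t$.
\begin{itemize}
\item The difference $\hh=\vU-\ww$ vanishes outside the discs $B_k=B(x_k,d/4)$, and
\begin{equation}\label{h-est}
\|\hh\|+\|\partial_t\hh\|\le\frac{C_A\,d}{\e\La},\qquad\|\hh\|_{L^4(B_k)}^2\le\frac{C_A\,d}{\La^2}.
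\end{equation}
\item The dissipation satisfies
\begin{equation}\label{w-en}
\mu\|\nabla\ww\|^2\le\kappa_\e\|\vU\|^2+C_A\Big(\frac{\kappa_\e}\La+\mu\Gamma^2\Big).
\end{equation}
\item Let $q(x)=\min\{1,|x-x_k|/d\}$ on $Q_k$, and $q=1$ on the rest of $\Om$. Then
\begin{equation}\label{w-q}
\mu\int_\Om q|\nabla\ww|^2\dx\le C_A\Big(\frac{\kappa_\e}\La+\mu\Gamma^2\Big).
\end{equation}
\end{itemize}
\end{proposition}

\section{A Poincar\'e inequality for solutions}\label{sec:P}

We measure the size of the data by
\[
\cD(\tau)=\vr\|\uu_{\e0}\|^2+\int_0^\tau\big(1+\|\ff\|^2\big)\dt .
\]

\begin{theorem}\label{thm:P}
Let $\alpha>1$ and $\kappa_0>0$. There is $C=C(\Om,c_*,\alpha,\kappa_0)$ with the following property. Suppose that
\[
a\le\e^\alpha,\qquad\kappa_\e\ge\kappa_0,\qquad\e\le1/C,\qquad\La\ge C .
\]
Then the weak solution of \eqref{NSE} satisfies, for all $\tau\in(0,T]$ and $\sigma\in(0,1]$,
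\begin{equation}\label{Poinc}
\int_0^\tau\|\uu_\e\|^2\dt\le\frac{\e^2\La}{4\pi}\int_0^\tau\!\!\int_\Om(1+\sigma q)|\nabla\uu_\e|^2\dx\dt+\frac{C\,\cD(\tau)}{\sigma\La},
\end{equation}
where $q$ is the weight from Proposition~\ref{prop:corr}. Moreover,
\begin{equation}\label{unif}
\cN(\tau):=\vr\sup_{[0,\tau]}\|\uu_\e\|^2+\int_0^\tau\big(1+\|\ff\|^2+\|\uu_\e\|^2+\mu\|\nabla\uu_\e\|^2\big)\dt\le C\,\cD(\tau).
\end{equation}
\end{theorem}

\begin{remark}
Since $q\le1$, the choice $\sigma=\La^{-1/2}$ gives the Poincar\'e constant $(1+o(1))\e^2\La/(4\pi)$, up to a vanishing remainder. The weight $q$ only serves to improve the convergence rates.
\end{remark}

The proof occupies the rest of this section. If $\ell\ge\e$, Lemma~\ref{lem:means} will suffice. In Sections~\ref{sec:dyadic}--\ref{sec:Mor} we therefore assume that $\ell<\e$, so that $d=\ell$.

\subsection{Dyadic averages}\label{sec:dyadic}

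The following objects are attached to a cell $Q_k$. We usually drop the index $k$, and we write
\[
\langle X\rangle=\e^2\sum_{k\in K_\e}X^k .
\]
Let $r_j=2^{-j}\e/4$, and let $J\ge0$ be defined by $d/4\le r_J<d/2$. We introduce
\[
\cA_j=\Big\{\frac{r_j}4<|x-x_k|<r_j\Big\},\qquad m_j(r)=\eta\Big(\frac r{r_{j+1}}\Big)-\eta\Big(\frac r{r_j}\Big),\qquad U_j=\int\bar\uu_\e(r)\,\eta'\Big(\frac r{r_j}\Big)\frac{\dr}{r_j}.
\]
For $0\le j\le J$, the annulus $\cA_j$ lies in $Q_k\cap\Om_\e$, and $m_j\ge0$ is smooth and compactly supported in $\cA_j$. Only consecutive annuli overlap, and $m_j+m_{j+1}=1$ on $\cA_j\cap\cA_{j+1}$. Both $U_j$ and $U_{j+1}$ are weighted averages of $\uu_\e$ over $\cA_j$. Integrating by parts and using \eqref{mean1}, we find
\begin{equation}\label{diffU}
U_j-U_{j+1}=\int m_j\,\bar\uu_\e'\dr=\int_{\cA_j}\omega\,\frac{m_j\,\ve_\theta}{2\pi r}\dx .
\end{equation}
We also set
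\[
E^2=\int_{Q_k}q|\nabla\uu_\e|^2\dx,\qquad F=\e^{-1}\|\ff\|_{L^2(Q_k)} .
\]
The assumption $\kappa_\e\ge\kappa_0$ means $\e^2\La\lesssim\mu$. Together with $\mu\le\ell<\e$, this gives
\begin{equation}\label{relations}
\frac\ell{r_j}\lesssim2^{j-J},\qquad\frac\e\vr=\frac{\e\ell}\mu\lesssim\frac\ell{\e\La}\lesssim\frac{2^{-J}}\La,\qquad J+1\lesssim|\log\e| .
\end{equation}

\subsection{Time regularity of the averages}

By \eqref{diffU}, the time derivative of $U_j-U_{j+1}$ can be read off from the vorticity equation. The outermost average $U_0$ also feels the pressure. We approximate it by means of a global solenoidal test function.

\begin{lemma}\label{lem:top}
There are absolutely continuous functions $\tilde U^k:[0,T]\to\R^2$, $k\in K_\e$, such that with $\gamma=|\tilde U-U_0|$ and for a.a. $t$,
\begin{equation}\label{top}
(J+1)\langle\gamma^2\rangle\lesssim\e^2\|\nabla\uu_\e\|^2,\qquad
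\e\langle|\partial_t\tilde U|\rangle\lesssim1+\|\ff\|^2+\|\uu_\e\|^2+\e^2\|\nabla\uu_\e\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=\min\{\alpha-1,\frac14\}$ and $\varpi=\e^{3/2}$, so that $a+\varpi\lesssim\e^{1+\delta}$. We have $U_0^k=\int\phi_k\uu_\e\dx$, where $\phi_k=\eta'(r/r_0)/(2\pi r_0r)$ belongs to $C_c^\infty(Q_k)$ and $|\nabla^i\phi_k|\lesssim\e^{-2-i}$ for $i\le2$. Given vectors $z=(z_k)_{k\in K_\e}$, let
\[
\Phi=\PP\Big(\e^2\sum_k\phi_kz_k\Big).
\]
Then $\int_\Om\uu_\e\cdot\Phi\dx=\langle z\cdot U_0\rangle$ and $\|\Phi\|^2\lesssim\langle|z|^2\rangle$.

On $B(x_k,2a)$ write $\Phi=\nabla^\perp\psi_k$, where $\psi_k$ has mean zero. On $\Om^{2\varpi}$ write $\Phi=\nabla^\perp\psi_\partial$ with $\psi_\partial=0$ on $\partial\Om$, which is possible since $\Phi\cdot\mathbf n=0$. These sets are disjoint. The field
\[
\varphi=\Phi-\sum_k\nabla^\perp\Big(\xi\Big(\frac{|x-x_k|}a\Big)\psi_k\Big)-\nabla^\perp\Big(\xi\Big(\frac{\dist(x,\partial\Om)}\varpi\Big)\psi_\partial\Big)
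\]
belongs to $W^{1,2}_{0,\rm div}(\Om_\e)$ and is linear in $z$. We may thus define $\tilde U$ by
\[
\langle z\cdot\tilde U\rangle=\int_\Om\uu_\e\cdot\varphi\dx\qquad\text{for all }z .
\]
It is absolutely continuous by \eqref{weak}.

The Poincar\'e inequality for $\psi_k$ and $\psi_\partial$ gives $\|\varphi-\Phi\|\lesssim\|\Phi\|$. The difference $\varphi-\Phi$ is supported in the discs $B(x_k,2a)$ and in $\Om^{2\varpi}$. By \eqref{standard},
\[
|\langle z\cdot(\tilde U-U_0)\rangle|\lesssim(a+\varpi)\|\nabla\uu_\e\|\,\langle|z|^2\rangle^{1/2}.
\]
Hence $\langle\gamma^2\rangle\lesssim\e^{2+2\delta}\|\nabla\uu_\e\|^2$, and the first estimate follows from \eqref{relations}.

For the second one, let $\max_k|z_k|\le1$. Then $\|\Phi\|+\|\varphi\|\lesssim1$. The H\"older bounds for $\PP$ and interpolation give
\[
\|\Phi\|_{C^{0,\delta}}\lesssim\e^{-\delta},\qquad\|\Phi\|_{C^{1,\delta}}\lesssim\e^{-1-\delta},\qquad\|\nabla\Phi\|_{L^\infty}\lesssim\e^{-1}.
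\]
Therefore
\[
|\nabla\varphi|\lesssim\frac1\e+\frac1a\sum_k\|\Phi\|_{L^\infty(Q_k)}\mathbf 1_{B(x_k,2a)}+\frac{\e^{-\delta}}\varpi\mathbf 1_{\Om^{2\varpi}} .
\]
Using $\|\Phi\|_{L^\infty}\lesssim\e^{-\delta}$ and \eqref{standard}, we get
\[
\int_\Om|\uu_\e|^2|\nabla\varphi|\dx\lesssim\e^{-1}\|\uu_\e\|^2+\e^{-\delta}(a+\varpi)\|\nabla\uu_\e\|^2\lesssim\e^{-1}\big(\|\uu_\e\|^2+\e^2\|\nabla\uu_\e\|^2\big).
\]
Using instead $\|\Phi\|_{L^\infty(Q_k)}\lesssim\e^{-1}\|\Phi\|_{L^2(Q_k)}+1$, we get $\|\nabla\varphi\|\lesssim\e^{-1}+\e^{-\delta}\varpi^{-1/2}\lesssim\e^{-1}$. Now \eqref{weak}, multiplied by $\e/\vr$, shows that
\[
\e\,|\langle z\cdot\partial_t\tilde U\rangle|\lesssim\|\uu_\e\|^2+\e^2\|\nabla\uu_\e\|^2+\ell\|\nabla\uu_\e\|+\frac\e\vr\|\ff\| .
\]
By linearity in $z$, this holds for all such $z$ outside a single null set of times. We take the supremum over $z$ and recall that $\ell<\e$ and $\e/\vr\lesssim1$.
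\end{proof}

For $0\le j\le J$ we now set
\[
V_j=U_j-U_0+\tilde U,\qquad y_j=\|\nabla\uu_\e\|_{L^2(\cA_j)}+\gamma .
\]
We have $q\ge1/16$ on these annuli. By the Poincar\'e inequality on $\cA_j$ and by \eqref{diffU},
\begin{equation}\label{yj}
\|\uu_\e-V_j\|_{L^2(\cA_j)}\lesssim r_jy_j,\qquad|U_j-U_{j+1}|\lesssim\|\omega\|_{L^2(\cA_j)}\lesssim y_j,\qquad\sum_{j=0}^Jy_j^2\lesssim E^2+(J+1)\gamma^2 .
\end{equation}
Let $n_j$ solve \eqref{ODE} with $V=V_j$ and $r=r_j$, and let
\[
D_j=\big|V_j-|V_j|n_j\big|=r_j|\partial_tn_j| .
\]

\begin{lemma}\label{lem:D}
In every cell and for all $\tau\in[0,T]$,
\[
\int_0^\tau\sum_{j=0}^JD_j^2\dt\lesssim\int_0^\tau\Big(1+F^2+\sum_{j=0}^Jy_j^2+\e|\partial_t\tilde U|\Big)\dt .
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be a component of $m_i\ve_\theta/(2\pi r)$, so that $|\nabla\Psi|\lesssim r_i^{-2}$ and $|\Delta\Psi|\lesssim r_i^{-3}$. The function $\int\omega\Psi\dx=-\int\uu_\e\cdot\nabla^\perp\Psi\dx$ is absolutely continuous on $[0,T]$. By \eqref{vort}, its derivative is
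\[
\int_{\cA_i}\omega\,\uu_\e\cdot\nabla\Psi+\ell\,\omega\Delta\Psi-\vr^{-1}\ff\cdot\nabla^\perp\Psi\dx .
\]
In view of \eqref{diffU}, \eqref{relations}, and \eqref{yj}, this gives
\begin{equation}\label{dtdiff}
r_i|\partial_t(U_i-U_{i+1})|\lesssim y_i(|V_i|+y_i)+2^{i-J}(y_i+F).
\end{equation}
Let $\hat y_j=\sum_{i=0}^j2^{(i-j)/2}y_i$. Young's convolution inequality yields $\sum_j\hat y_j^2\lesssim\sum_jy_j^2$. For $i\le j$ we have
\[
|V_i|+y_i\lesssim|V_j|+y_i+\dots+y_j\le|V_j|+2^{(j-i)/2}\hat y_j .
\]
Since $V_j=\tilde U-\sum_{i<j}(U_i-U_{i+1})$, we multiply \eqref{dtdiff} by $r_j/r_i=2^{i-j}$ and sum over $i<j$ to obtain
\[
r_j|\partial_tV_j|\lesssim\hat y_j|V_j|+\hat y_j^2+2^{j-J}(\hat y_j+F)+2^{-j}\e|\partial_t\tilde U| .
\]
We apply Lemma~\ref{lem:ODE} with $P=C\hat y_j$ and sum over $0\le j\le J$.
\end{proof}

\subsection{Morawetz estimate for the vorticity}\label{sec:Mor}

We can now compare the speeds on the scales $\e$ and $\ell$. The point is that the constant does not depend on the number $J$ of scales in between. Let
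\[
Y=1+|V_0|+|V_J|+\Big(\sum_{j=0}^J(y_j^2+D_j^2)\Big)^{1/2},\qquad\chi(t)=\min\{t/\e,1\}.
\]

\begin{proposition}\label{prop:Mor}
In every cell and for all $\tau\in(0,T]$,
\[
\int_0^\tau\chi\,\big(|U_0|^2-|U_{J+1}|^2\big)\dt\lesssim\int_0^\tau\Big(EY+\frac{Y+F^2}\La\Big)\dt .
\]
\end{proposition}

\begin{proof}
Let $\beta(\omega)=(\omega^2+(\e\La)^{-2})^{1/2}$. Then $|\omega|\le\beta$, $|\beta'|\le1$, and $0\le\beta''\le\e\La$. The numbers $b_j=\|\beta(\omega)\|_{L^2(\cA_j)}$ satisfy $b_j\lesssim\|\nabla\uu_\e\|_{L^2(\cA_j)}+2^{-j}/\La$, and therefore
\begin{equation}\label{bj}
b:=\Big(\sum_{j=0}^Jb_j^2\Big)^{1/2}\lesssim E+\frac1\La,\qquad\|\beta(\omega)\|_{L^1(\cA_j)}\lesssim r_jb_j .
\end{equation}
With $c_j=n_j\cdot\ve_r$ and $s_j=n_j\cdot\ve_\theta$, we define
\[
\zeta=\sum_{j=0}^Jm_j\,(3-2c_j),\qquad\Theta=\sum_{j=0}^Jm_j\,c_js_j,\qquad M(t)=\int_{Q_k}\beta(\omega)\zeta+\omega\Theta\dx .
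\]
The multipliers are $C^1$ in time, and smooth and compactly supported in $Q_k\cap\Om_\e$. Since $|n_j|\le1$, we have $|\Theta|\le\zeta\le5$. Their spatial derivatives of order $i\le2$ are bounded by $Cr_j^{-i}$ on $\cA_j$. In particular,
\begin{equation}\label{Mbound}
0\le M\lesssim\e b .
\end{equation}
We test \eqref{vort} with $\beta'(\omega)\zeta+\Theta$. This shows that $M$ is locally absolutely continuous on $(0,T]$, with
\begin{equation}\label{dM}
\begin{aligned}
M'&=\int\beta(\omega)(\partial_t+\uu_\e\cdot\nabla+\ell\Delta)\zeta+\omega(\partial_t+\uu_\e\cdot\nabla+\ell\Delta)\Theta\dx\\
&\qquad-\ell\int\beta''(\omega)|\nabla\omega|^2\zeta\dx-\frac1\vr\int\ff\cdot\nabla^\perp\big(\beta'(\omega)\zeta+\Theta\big)\dx .
\end{aligned}
\end{equation}
We go through the terms one at a time.

\smallskip
\emph{The force.} By Young's inequality and \eqref{relations}, the second line of \eqref{dM} is at most
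\[
\frac1{4\vr^2\ell}\int\beta''(\omega)\zeta|\ff|^2\dx+\frac1\vr\int|\ff|\big(|\nabla\zeta|+|\nabla\Theta|\big)\dx\lesssim\Big(\frac\e\vr\Big)^2\frac{\e\La}\ell F^2+(J+1)\frac\e\vr F\lesssim\frac{1+F^2}\La .
\]

\smallskip
\emph{Time derivative and viscosity.} Since $|\partial_tn_j|=D_j/r_j$, the terms with $\partial_t$ are bounded by $C\sum_jb_jD_j\lesssim bY$. The terms with $\ell\Delta$ are bounded by $C\sum_jb_j\ell/r_j\lesssim b$.

\smallskip
\emph{Convection of the cut-off functions.} Consider the terms in which $\uu_\e\cdot\nabla$ falls on some $m_j$. On $\cA_j\cap\cA_{j+1}$ with $j<J$ we have $\nabla m_{j+1}=-\nabla m_j$. The integrand there is thus bounded by
\[
Cr_j^{-1}\beta(\omega)|\uu_\e|\,|n_j-n_{j+1}| .
\]
By the definition of $D_j$,
\[
|\uu_\e|\,|n_j-n_{j+1}|\le2|\uu_\e-V_j|+D_j+D_{j+1}+2|V_j-V_{j+1}| .
\]
By \eqref{yj}, these regions contribute at most $C\sum_{j<J}b_j(y_j+D_j+D_{j+1})\lesssim bY$. The remaining parts of $\cA_0$ and $\cA_J$ contribute at most $Cb_0(|V_0|+y_0)+Cb_J(|V_J|+y_J)\lesssim bY$.

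\smallskip
\emph{Convection of the angular factors.} We are left with $\sum_jI_j$, where
\[
I_j=\int m_j\big(-2\beta(\omega)\,\uu_\e\cdot\nabla c_j+\omega\,\uu_\e\cdot\nabla(c_js_j)\big)\dx .
\]
Replacing $\uu_\e$ by $|V_j|n_j$ changes $I_j$ by at most $Cb_j(y_j+D_j)$. From $\partial_\theta c_j=s_j$, $\partial_\theta s_j=-c_j$, and $c_j^2+s_j^2=|n_j|^2$ we compute
\[
n_j\cdot\nabla c_j=\frac{s_j^2}r,\qquad n_j\cdot\nabla(c_js_j)=\frac{2s_j^3-|n_j|^2s_j}r .
\]
Because $|\omega|\le\beta(\omega)$ and $|s_j|\le1$, we have $-2\beta(\omega)s_j^2+2\omega s_j^3\le0$. Dropping this term and using \eqref{diffU}, we arrive at
\begin{align*}
I_j&\le-|V_j||n_j|^2\int\omega\,\frac{m_js_j}r\dx+Cb_j(y_j+D_j)\\
&=-2\pi|V_j||n_j|^2\,n_j\cdot(U_j-U_{j+1})+Cb_j(y_j+D_j).
\end{align*}
Next, $|V_j|(1-|n_j|)\le D_j$ implies $\big||V_j||n_j|^2n_j-V_j\big|\le3D_j$. By \eqref{yj} we also have $|2V_j-U_j-U_{j+1}|\lesssim y_j$ and $|U_j-U_{j+1}|\lesssim b_j$. Hence
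\[
I_j\le-\pi\big(|U_j|^2-|U_{j+1}|^2\big)+Cb_j(y_j+D_j).
\]

\smallskip
\emph{Conclusion.} The sum over $j$ telescopes. As $Y\ge1$, we have shown that
\begin{equation}\label{Mor-diff}
M'+\pi\big(|U_0|^2-|U_{J+1}|^2\big)\lesssim bY+\frac{1+F^2}\La .
\end{equation}
By \eqref{Mbound}, $M$ is integrable on $(0,T)$, so there are times $t_i\to0$ with $\chi(t_i)M(t_i)\to0$. We multiply \eqref{Mor-diff} by $\chi$ and integrate over $(t_i,\tau)$. The boundary term $\chi(\tau)M(\tau)$ is nonnegative, and $\chi'M\lesssim b$. Letting $i\to\infty$ and using \eqref{bj} finishes the proof.
\end{proof}

\subsection{Uniform bounds and proof of Theorem \ref{thm:P}}

The quantities $U_0$ and $E$ make sense for every $\ell$, and we first pass from $\uu_\e$ to $U_0$. Let $(\uu_\e)_k$ be the mean of $\uu_\e$ over $Q_k$. The Poincar\'e inequality in $L^1(Q_k)$ and the bound $\int_{Q_k}q^{-1}\dx\lesssim\e^2$ give
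\[
|(\uu_\e)_k-U_0|\lesssim\e^{-1}\|\nabla\uu_\e\|_{L^1(Q_k)}\lesssim E .
\]
Moreover, $\|\uu_\e\|^2_{L^2(Q_k)}\le\e^2|(\uu_\e)_k|^2+C\e^2\|\nabla\uu_\e\|^2_{L^2(Q_k)}$. Up to a null set, the part of $\Om$ not covered by the cells lies in $\Om^{2\e}$, where \eqref{standard} applies. Thus
\begin{equation}\label{cell}
\|\uu_\e\|^2\le\langle|U_0|^2\rangle+C\langle E|U_0|\rangle+C\e^2\|\nabla\uu_\e\|^2 .
\end{equation}
Note also that $\langle|U_0|^2\rangle\lesssim\|\uu_\e\|^2$.

We claim that
\begin{equation}\label{claim}
\int_0^\tau\|\uu_\e\|^2\dt\le\frac{\e^2\La}{4\pi}\int_0^\tau\|\nabla\uu_\e\|^2\dt+C\int_0^\tau\langle EY\rangle\dt+\frac{C\cN(\tau)}\La,\qquad\int_0^\tau\langle Y^2\rangle\dt\lesssim\cN(\tau),
\end{equation}
where we put $Y=|U_0|$ in the case $\ell\ge\e$.

If $\ell\ge\e$, then $U_0$ is an average of $\bar\uu_\e(r)$ over radii $r\le d/4$. By \eqref{mean2} and \eqref{standard},
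\[
\langle|U_0|^2\rangle\le\frac{\e^2(\La+C)}{4\pi}\|\nabla\uu_\e\|^2 .
\]
Since $\e^2\lesssim\mu/\La$, the claim follows from \eqref{cell}.

If $\ell<\e$, the same argument gives
\begin{equation}\label{inner}
\langle|U_{J+1}|^2\rangle\le\frac{\e^2(\La+C)}{4\pi}\|\nabla\uu_\e\|^2\lesssim\mu\|\nabla\uu_\e\|^2 .
\end{equation}
We have $|V_0|\le|U_0|+y_0$ and $|V_J|\le|U_{J+1}|+Cy_J$. So the bound for $Y$ in \eqref{claim} follows from \eqref{inner}, \eqref{yj}, and Lemmas~\ref{lem:top} and~\ref{lem:D}. By \eqref{relations},
\[
\int_0^\tau(1-\chi)\|\uu_\e\|^2\dt\le\e\sup_{[0,\tau]}\|\uu_\e\|^2\lesssim\frac{\cN(\tau)}\La .
\]
To estimate $\int_0^\tau\chi\|\uu_\e\|^2\dt$, we apply first \eqref{cell} with $|U_0|\le Y$, then Proposition~\ref{prop:Mor}, and then \eqref{inner}. This proves \eqref{claim}.

Young's inequality gives $CEY\le\frac{\sigma\La}{4\pi}E^2+\frac C{\sigma\La}Y^2$, and $\langle E^2\rangle\le\e^2\int_\Om q|\nabla\uu_\e|^2\dx$. So \eqref{claim} implies \eqref{Poinc} with $\cN(\tau)$ in place of $\cD(\tau)$.

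It remains to prove \eqref{unif}. The inequality just obtained, with $\sigma=1$, and the energy identity \eqref{energy} yield
\[
\int_0^\tau\|\uu_\e\|^2\dt\lesssim\mu\int_0^\tau\|\nabla\uu_\e\|^2\dt+\frac\cN\La,\qquad
\vr\sup_{[0,\tau]}\|\uu_\e\|^2+\mu\int_0^\tau\|\nabla\uu_\e\|^2\dt\lesssim\cD+(\cD\cN)^{1/2}.
\]
Hence $\cN\lesssim\cD+(\cD\cN)^{1/2}+\cN/\La$. As $\cN$ is finite and $\La$ is large, we conclude that $\cN\lesssim\cD$. This completes the proof of Theorem~\ref{thm:P}. \qed

\section{Evolutionary NSE}\label{sec:evol}

\subsection{The Euler--Brinkman equations on the torus}

\begin{theorem}\label{thm:EB}
Let $\Om=\T^2$, assume \eqref{standing}, and let
\[
\vr=1,\qquad\kappa_\e\to\kappa\in[0,\infty).
\]
Let $\uu\in W^{1,\infty}((0,T)\times\T^2)$ solve \eqref{EB}, and let $\uu_\e$ be the weak solution of \eqref{NSE}, with $\|\uu_{\e0}\|$ bounded. If $\kappa>0$, then for all sufficiently small $\e$
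\begin{equation}\label{rateEB}
\sup_{[0,T]}\|\uu_\e-\uu\|^2\le C\Big(\|\uu_{\e0}-\uu(0)\|^2+|\kappa_\e-\kappa|^2+\frac1\La+\mu\Big),
\end{equation}
with $C$ independent of $\e$. If $\kappa=0$, the same holds with $\kappa_\e$ in place of $|\kappa_\e-\kappa|^2+1/\La$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item For smooth data, $T$ is arbitrary. Indeed, the substitution $\uu(t)=e^{-\kappa t}\tilde\uu(\int_0^te^{-\kappa s}\,{\rm d}s)$ turns \eqref{EB} into the forced planar Euler equations, whose smooth solutions are global.
\item Initial data with $\|\uu_{\e0}-\uu(0)\|\le C/\La$ exist by Proposition~\ref{prop:corr}. For these, in example \eqref{example} with $\lambda=0$, the error in $L^\infty(0,T;L^2)$ is $O(|\log\e|^{-1/2})$.
\item If instead $\kappa_\e\to\infty$ and $a\le\e^\alpha$ with $\alpha>1$, Theorem~\ref{thm:P} shows that $\uu_\e\to0$ in $L^2((0,T)\times\T^2)$.
\end{itemize}
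\end{remark}

\subsubsection{Relative energy inequality}

The next proposition holds for both types of domain and all $\vr\in(0,1]$.

\begin{proposition}\label{prop:REI}
Let $\vU$ be admissible, let $\ww$ be given by Proposition~\ref{prop:corr}, and set
\[
\vv=\uu_\e-\ww,\qquad\vR=\PP\big(\ff-\kappa_\e\vU-\vr(\partial_t\vU+(\vU\cdot\nabla)\vU)\big),
\]
\[
\mathcal S(\tau)=\vr\|\vv(0)\|^2+\int_0^\tau\big(2\|\vR\|\|\vv\|+4\vr\Gamma\|\vv\|^2\big)\dt .
\]
If $\La$ is large in terms of $A$, then for all $\tau\in[0,T]$
\begin{equation}\label{REI1}
\begin{aligned}
&\vr\|\vv(\tau)\|^2+\int_0^\tau\Big(\frac34\mu\|\nabla\vv\|^2+\kappa_\e\|\uu_\e-\vU\|^2\Big)\dt\\
&\qquad\le\mathcal S(\tau)+\int_0^\tau\big(\kappa_\e\|\uu_\e\|^2-\mu\|\nabla\uu_\e\|^2\big)\dt+C_A\tau\Big(\frac{\kappa_\e}\La+\mu\Gamma^2\Big).
\end{aligned}
\end{equation}
If in addition the assumptions of Theorem~\ref{thm:P} hold and $\kappa_\e\le1/\kappa_0$, then
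\begin{equation}\label{REI2}
\vr\|\vv(\tau)\|^2+\kappa_\e\int_0^\tau\|\uu_\e-\vU\|^2\dt\le\mathcal S(\tau)+C_A\Big(\frac{\cD(\tau)}\La+\tau\mu\Gamma^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
We test \eqref{NSE} with $\vv$. Since $\int(\uu_\e\cdot\nabla)\vv\cdot\vv\dx=0$, this gives
\[
\frac\vr2\frac{\rm d}{{\rm d}t}\|\vv\|^2+\mu\int_\Om\nabla\uu_\e:\nabla\vv\dx=\int_\Om\big(\ff-\vr\partial_t\ww-\vr(\uu_\e\cdot\nabla)\ww\big)\cdot\vv\dx .
\]
As $\PP\vv=\vv$, we may express $\ff$ through $\vR$. Recalling that $\vv=\uu_\e-\vU+\hh$, we obtain
\begin{equation}\label{REI0}
\frac\vr2\frac{\rm d}{{\rm d}t}\|\vv\|^2+\mu\int_\Om\nabla\uu_\e:\nabla\vv\dx-\kappa_\e\int_\Om\vU\cdot(\uu_\e-\vU)\dx=\int_\Om\vR\cdot\vv+\kappa_\e\vU\cdot\hh\dx+\vr I,
\end{equation}
where, after integration by parts,
\[
I=\int_\Om\partial_t\hh\cdot\vv+(\ww\otimes\ww-\vU\otimes\vU):\nabla\vv-(\vv\cdot\nabla)\vU\cdot\vv-(\vv\cdot\nabla)\vv\cdot\hh\dx .
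\]
We use \eqref{h-est} together with $\vr d\le\mu$ and $d\le\e\le1$. This yields
\begin{align*}
\kappa_\e\int_\Om|\vU||\hh|\dx&\le C_A\frac{\kappa_\e}\La,\\
\vr\|\partial_t\hh\|\|\vv\|&\le\vr\|\vv\|^2+C_A\frac{\vr d^2}{\e^2\La^2}\le\vr\|\vv\|^2+C_A\frac{\kappa_\e}\La,\\
\vr\|\ww\otimes\ww-\vU\otimes\vU\|\|\nabla\vv\|&\le C_A\frac\mu{\e\La}\|\nabla\vv\|\le\frac\mu{16}\|\nabla\vv\|^2+C_A\frac{\kappa_\e}\La .
\end{align*}
The third term of $\vr I$ is at most $\vr\Gamma\|\vv\|^2$. By \eqref{h-est} and \eqref{mean3}, the last one is at most
\[
\vr\sum_k\|\hh\|_{L^4(B_k)}\|\vv\|_{L^4(B_k)}\|\nabla\vv\|_{L^2(B_k)}\le\frac{C_A\vr d}{\La^{1/2}}\|\nabla\vv\|^2\le\frac\mu{16}\|\nabla\vv\|^2
\]
if $\La$ is large. Now \eqref{REI1} follows from \eqref{REI0}, the identity \eqref{polar}, and \eqref{w-en}.

For \eqref{REI2}, we multiply \eqref{Poinc} with $\sigma=\frac14$ by $\kappa_\e$ and use $q\le1$:
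\[
\int_0^\tau\big(\kappa_\e\|\uu_\e\|^2-\mu\|\nabla\uu_\e\|^2\big)\dt\le\frac\mu2\int_0^\tau\Big(\|\nabla\vv\|^2+\int_\Om q|\nabla\ww|^2\dx\Big)\dt+\frac{C\cD(\tau)}\La .
\]
The first term on the right is absorbed by the left-hand side of \eqref{REI1}, and the second one is bounded by \eqref{w-q}. Finally, $\tau\le\cD(\tau)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:EB}}

In this proof, constants may depend on $T$, $\kappa$, and the data. We take $\vU=\uu$, so that $\vR=(\kappa-\kappa_\e)\uu$, and $A$ and $\Gamma$ are independent of $\e$.

Let $\kappa>0$. For small $\e$ we have
\[
a=de^{-\La}\le\mu e^{-\La}=\frac{\kappa_\e}{4\pi}\e^2\La e^{-\La}\le\e^2 .
\]
So Theorem~\ref{thm:P} applies, and \eqref{REI2} gives
\[
\|\vv(\tau)\|^2\le\|\vv(0)\|^2+C\int_0^\tau\|\vv\|^2\dt+C\Big(|\kappa_\e-\kappa|^2+\frac1\La+\mu\Big).
\]
Since $\|\vv-(\uu_\e-\uu)\|=\|\hh\|\le C/\La$, Gronwall's lemma yields \eqref{rateEB}.

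Let $\kappa=0$. By \eqref{energy}, $\uu_\e$ is bounded in $L^\infty(0,T;L^2)$. So \eqref{REI1} gives
\[
\|\vv(\tau)\|^2\le\|\vv(0)\|^2+C\int_0^\tau\|\vv\|^2\dt+C(\kappa_\e+\mu).
\]
Moreover $d^2\le\mu$, hence $\|\hh\|^2\le C\kappa_\e$ by \eqref{h-est}. We conclude again by Gronwall's lemma. \qed

\subsection{Darcy's law}

The velocity in \eqref{Darcy} is $\uu=\kappa^{-1}\PP\ff$. To state the rates, we put
\[
\mathcal R_\e=\begin{cases}\mu+\vr^2&\text{if }\Om=\T^2,\\(\mu+\vr^2)^{1/3}&\text{if $\Om$ is a bounded domain.}\end{cases}
\]

\begin{theorem}\label{thm:D}
Assume \eqref{standing}, and let
\[
\vr\to0,\qquad\kappa_\e\to\kappa\in(0,\infty),\qquad a\le\e^\alpha\ \text{ for some }\alpha>1 .
\]
Let $\ff\in L^2((0,T)\times\Om)$, and let $\uu_\e$ be the weak solution of \eqref{NSE}, with $\vr\|\uu_{\e0}\|^2\to0$. Then $\uu_\e$ converges strongly in $L^2((0,T)\times\Om)$ to the solution $\uu$ of \eqref{Darcy}. If $\uu\in W^{1,\infty}((0,T)\times\Om)$, then for all sufficiently small $\e$
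\begin{equation}\label{rateD}
\|\uu_\e-\uu\|^2_{L^2((0,T)\times\Om)}\le C\Big(\vr\big(1+\|\uu_{\e0}\|^2\big)+|\kappa_\e-\kappa|^2+\frac1\La+\mathcal R_\e\Big),
\end{equation}
with $C$ independent of $\e$.
\end{theorem}

\subsubsection{Qualitative convergence and rates on the torus}

Let $\vU$ be admissible. We take $\e$ so small that \eqref{REI2} applies, $\kappa_\e\ge\kappa/2$, and
\begin{equation}\label{small}
\vr\Gamma\le\kappa/64 .
\end{equation}
Since $\PP\ff=\kappa\uu$, the residual satisfies
\[
\|\vR\|\le\kappa\|\uu-\vU\|+C_A\big(|\kappa_\e-\kappa|+\vr\Gamma\big).
\]
By Young's inequality and \eqref{h-est},
\[
2\|\vR\|\|\vv\|+4\vr\Gamma\|\vv\|^2\le\frac\kappa8\|\vv\|^2+\frac{16}\kappa\|\vR\|^2\le\frac\kappa4\|\uu_\e-\vU\|^2+\frac{16}\kappa\|\vR\|^2+\frac{C_A}{\La^2}.
\]
We insert this into \eqref{REI2} and absorb the first term. With the triangle inequality we get
\begin{equation}\label{master}
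\begin{aligned}
\int_0^T\|\uu_\e-\uu\|^2\dt&\le C_0\int_0^T\|\uu-\vU\|^2\dt\\
&\quad+C_A\Big(\vr\big(1+\|\uu_{\e0}\|^2\big)+\frac{\cD(T)}\La+T|\kappa_\e-\kappa|^2+T(\mu+\vr^2)\Gamma^2\Big).
\end{aligned}
\end{equation}
Here $C_0$ is an absolute constant, and $C_A$ may depend on $\kappa$ but not on $T$.

For fixed $\vU$, the second line tends to zero with $\e$. Admissible fields are dense in $L^2(0,T;L^2_{\rm div}(\Om))$, so $\uu_\e\to\uu$ strongly. If $\Om=\T^2$ and $\uu$ is Lipschitz, the choice $\vU=\uu$ gives \eqref{rateD}.

\subsubsection{Rates in bounded domains}\label{sec:bdd}

In a bounded domain, $\uu$ is only tangent to $\partial\Om$. We truncate its stream function, following the treatment of the boundary in \cite{HLO24}. Near $\partial\Om$ write $\uu=\nabla^\perp\psi$ with $\psi=0$ on $\partial\Om$. Since $\uu$ is Lipschitz, $|\psi|+|\partial_t\psi|\le C\dist(x,\partial\Om)$. Let
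\[
\varpi=(\mu+\vr^2)^{1/3},\qquad\vU=\uu-\nabla^\perp\Big(\xi\Big(\frac{\dist(x,\partial\Om)}\varpi\Big)\psi\Big).
\]
This field is admissible and equals $\uu$ outside $\Om^{2\varpi}$. With $C$ independent of $\e$, we have
\[
A\le C,\qquad\Gamma\le C/\varpi,\qquad\|\uu-\vU\|^2\le C\varpi .
\]
In particular $\vr\Gamma\le C\varpi^{1/2}$, so \eqref{small} holds for small $\e$. Since $(\mu+\vr^2)\Gamma^2\le C\varpi$, estimate \eqref{master} gives \eqref{rateD}. This completes the proof of Theorem~\ref{thm:D}. \qed

\section{Stationary NSE}\label{sec:stat}

Finally, let $\ff\in L^2(\Om)$ and consider
\begin{equation}\label{SNSE}
\vr\dive(\uu_\e\otimes\uu_\e)-\mu\Delta\uu_\e+\nabla p_\e=\ff,\qquad\dive\uu_\e=0\quad\text{in }\Om_\e,\qquad\uu_\e=0\quad\text{on }\partial\Om_\e .
\end{equation}
A weak solution is a field $\uu_\e\in W^{1,2}_{0,\rm div}(\Om_\e)$ for which the right-hand side of \eqref{weak} vanishes for all $\varphi$. Such solutions exist for all values of the parameters \cite[Chapter~II]{Tem79}. We do not need uniqueness.

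\begin{theorem}\label{thm:S}
Let the parameters be as in Theorem~\ref{thm:D}, and let $\uu_\e$ be any weak solutions of \eqref{SNSE}. Then $\uu_\e$ converges strongly in $L^2(\Om)$ to the solution $\uu$ of \eqref{Darcy}. If $\uu\in W^{1,\infty}(\Om)$, then for all sufficiently small $\e$
\[
\|\uu_\e-\uu\|^2\le C\Big(|\kappa_\e-\kappa|^2+\frac1\La+\mathcal R_\e\Big),
\]
with $C$ independent of $\e$.
\end{theorem}

\begin{proof}
For every $T$, the time-independent function $\uu_\e$ is a weak solution of \eqref{NSE} with $\uu_{\e0}=\uu_\e$. The derivation of \eqref{master} used no bound on the initial datum. Neither its constants nor the required smallness of $\e$ depend on $T$. We apply it with a time-independent $\vU$, divide by $T$, and let $T\to\infty$ for fixed $\e$. This gives
\[
\|\uu_\e-\uu\|^2\le C_0\|\uu-\vU\|^2+C_A\Big(\frac{1+\|\ff\|^2}\La+|\kappa_\e-\kappa|^2+(\mu+\vr^2)\Gamma^2\Big).
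\]
Both assertions follow by choosing $\vU$ as in the proof of Theorem~\ref{thm:D}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:corr}}

Let $\La_1=\log(d/(4a))=\La-\log4$. We choose a smooth function $G$ with $G=0$ on $(-\infty,0]$ and $G=1$ on $[\La_1,\infty)$, such that
\[
0\le G'\le\frac1{\La_1-2},\qquad|G''|\lesssim\frac1\La,\qquad G''=0\ \text{ on }[1,\La_1-1].
\]
Since $\int G'=1$ and $\int G'G''=0$, we have
\begin{equation}\label{Gint}
\int_\R(2G'+G'')^2\,{\rm d}s\le\frac4\La+\frac C{\La^2}.
\end{equation}
Let $g(r)=G(\log(r/a))$. In $B_k$ we write $\vU=\nabla^\perp\psi$ with $\psi(t,x_k)=0$, and we define
\[
\ww=\nabla^\perp(g\psi)=g\vU+\psi\nabla^\perp g\quad\text{in }B_k,\qquad\ww=\vU\quad\text{outside }\bigcup_kB_k .
\]
This field is Lipschitz and solenoidal, and it vanishes on $B(x_k,a)$ and on $\partial\Om$.

\begin{proof}[Proof of \eqref{h-est} and \eqref{w-q}]
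In $B_k$ we have $|\psi|+|\partial_t\psi|\le Ar$ and
\[
r|\nabla g|+r^2|\nabla^2g|\lesssim\frac1\La,\qquad0\le1-g\lesssim\frac1\La\log\frac dr .
\]
Consequently,
\[
|\ww|\le C_A,\qquad|\hh|+|\partial_t\hh|\le\frac{C_A}\La\log\frac dr,\qquad|\nabla\ww|\le C\Gamma+\frac{C_A}{\La r}\qquad\text{in }B_k .
\]
There are $O(\e^{-2})$ discs, so \eqref{h-est} follows by integration. In the same way, $\int_{B_k}q\,r^{-2}\dx\lesssim1$ gives
\[
\int_\Om q|\nabla\ww|^2\dx\le C\Gamma^2+\frac{C_A}{\e^2\La^2},
\]
which is \eqref{w-q} after multiplication by $\mu$.
\end{proof}

\begin{proof}[Proof of \eqref{w-en}]
Let $\psi_0(x)=\nabla\psi(x_k)\cdot(x-x_k)$. Then $|\psi-\psi_0|+|r\partial_r\psi-\psi_0|\lesssim\Gamma r^2$. Using $g'=G'/r$ and $\Delta g=G''/r^2$, we find in $B_k$
\[
\curl\ww=g\Delta\psi+2g'\partial_r\psi+\psi\Delta g=\omega_k+O(\Gamma),\qquad\omega_k:=(2G'+G'')\frac{\psi_0}{r^2}.
\]
Since $|\nabla\psi(x_k)|=|\vU(x_k)|$, integration in polar coordinates and \eqref{Gint} give
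\[
\int_{B_k}\omega_k^2\dx\le\Big(\frac{4\pi}\La+\frac C{\La^2}\Big)|\vU(x_k)|^2,\qquad\int_{B_k}|\omega_k|\dx\le\frac{C_A\,d}\La .
\]
Moreover, $\e^2\sum_k|\vU(x_k)|^2\le\|\vU\|^2+C_A\e\Gamma$, and this sum is also bounded by $C_A$. Hence, by \eqref{standard},
\[
\mu\|\nabla\ww\|^2=\mu\|\curl\ww\|^2\le\kappa_\e\|\vU\|^2+C_A\Big(\frac{\kappa_\e}\La+\kappa_\e\e\Gamma+\mu\Gamma^2\Big).
\]
Finally, $\kappa_\e\e\Gamma\le\kappa_\e/\La+\kappa_\e\e^2\La\Gamma^2=\kappa_\e/\La+4\pi\mu\Gamma^2$.
\end{proof}

\end{document}
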